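\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[nottoc]{tocbibind}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Ra}{\mathrm{Ra}}
\newcommand{\Pra}{\mathrm{Pr}}
\newcommand{\Nus}{\mathrm{Nu}}
\newcommand{\step}[1]{\par\medskip\noindent\underline{#1}\par\nopagebreak\noindent\ignorespaces}

\title{Sharp maximal regularity estimates for the non-stationary Stokes equation in the strip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

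\maketitle

\begin{abstract}
Choffrut, Nobili and Otto proved a maximal regularity estimate for the non-stationary Stokes equation in a horizontally periodic no-slip strip, in the norm
\[
\|f\|_{(0,1)}=\inf_{f=f_0+f_1}\left\{\left\langle\sup_{0<z<1}|f_0|\right\rangle+\left\langle\int_0^1|f_1|\frac{dz}{z(1-z)}\right\rangle\right\},
\]
for forces whose horizontal wave numbers lie in one sufficiently high band. We determine the best constant in this estimate for every set of horizontal wave numbers, up to a factor depending only on the dimension. It is the number of dyadic shells met by the set, plus the $L^1$ operator norm of the horizontal Helmholtz projection on the set. In particular the estimate holds in every band, uniformly in the period, and fails on every infinite set. We also characterize the norms in the vertical variable for which the band-limited estimate holds, and we prove a sharp bound near the plates that needs no bandedness. For Rayleigh--B\'enard convection the latter gives $\Nus\lesssim\Ra^{1/3}(\ln\Ra)^{1/6}+(\Ra/\Pra)^{1/2}$.
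\end{abstract}

\newpage
\tableofcontents
\newpage

\section{Introduction}

Let $d\ge2$ and $L>0$. We study the velocity $u=(u',u^z)\in\R^{d-1}\times\R$ and the pressure $p$, both $L$-periodic in the horizontal variable $x'\in\R^{d-1}$, that solve
\begin{equation}\label{STOKES}
\left\{\begin{array}{rcll}
\partial_tu-\Delta u+\nabla p&=&f\qquad&\text{for }0<z<1,\\
\nabla\cdot u&=&0&\text{for }0<z<1,\\
u&=&0&\text{for }z\in\{0,1\},\\
u&=&0&\text{for }t=0.
\end{array}\right.
\end{equation}
We write $\langle\cdot\rangle_{t_0}$ for the average over $x'$ and $t\in(0,t_0)$, and $\langle\cdot\rangle$ for its upper limit as $t_0\to\infty$. The constants in $\lesssim$ and $\sim$ depend only on $d$. Further notation is collected in Section \ref{notations}.

Let $\Sigma=-\Sigma$ be a non-empty subset of $\frac{2\pi}{L}\Z^{d-1}$. A function has \emph{spectrum in $\Sigma$} if its horizontal Fourier coefficients vanish at all wave numbers $k'\notin\Sigma$. For such functions set
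\begin{equation}\label{NORM}
\|f\|_{(0,1)}=\inf_{f=f_0+f_1}\left\{\left\langle\sup_{0<z<1}|f_0|\right\rangle+\left\langle\int_0^1|f_1|\frac{dz}{z(1-z)}\right\rangle\right\},
\end{equation}
where $f_0$ and $f_1$ have spectrum in $\Sigma$ too. The quantities to be estimated are
\[
D(u,p)=\big((\partial_t-\partial_z^2)u',\ \nabla'\nabla u',\ \partial_tu^z,\ \nabla^2u^z,\ \nabla p\big).
\]
Choffrut, Nobili and Otto \cite[Theorem 1]{CNO} proved $\|D(u,p)\|_{(0,1)}\lesssim\|f\|_{(0,1)}$ under two hypotheses. The first is that the spectrum lies in a band
\begin{equation}\label{BAND}
1\le R|k'|\le4,
\end{equation}
and the second is that $R$ is smaller than some $R_0(d,L)$.

Our main result needs neither hypothesis. It involves two numbers. Let $N(\Sigma)$ be the number of shells $\{2^j\le1+|k'|<2^{j+1}\}$, $j=0,1,2,\dots$, that meet $\Sigma$. Let $\cQ=\nabla'(\Delta')^{-1}\nabla'\cdot$ be the projection onto horizontal gradients, with symbol $k'\otimes k'/|k'|^2$ (and $0$ at $k'=0$). Let $Q(\Sigma)$ be its $L^1$ operator norm on the $\R^{d-1}$-valued trigonometric polynomials in $x'$ with spectrum in $\Sigma$.

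\begin{theorem}[Best constant for an arbitrary spectrum]\label{th1}\ \\
Let $C(\Sigma)\in[0,\infty]$ be the best constant such that
\begin{equation}\label{MRE}
\|D(u,p)\|_{(0,1)}\le C(\Sigma)\,\|f\|_{(0,1)}
\end{equation}
whenever $u,p,f$ satisfy \eqref{STOKES} and $f$ has spectrum in $\Sigma$. Then
\begin{equation}\label{SHARP}
C(\Sigma)\sim N(\Sigma)+Q(\Sigma).
\end{equation}
In particular:
\begin{enumerate}
\item[a)] If $\Sigma$ lies in the band \eqref{BAND}, with any $R\in(0,\infty)$, then $C(\Sigma)\lesssim1$.
\item[b)] If $\Sigma$ consists of all wave numbers with $a\le|k'|\le b$, where $a\ge2\pi/L$ and $b\ge2a$, then
\[
C(\Sigma)\sim1+\ln\frac{1+b}{1+a}\quad\text{for }d=2,\qquad C(\Sigma)\sim\ln\frac ba\quad\text{for }d\ge3.
\]
\item[c)] If $\Sigma$ is infinite, however sparse, then $C(\Sigma)=\infty$.
\end{enumerate}
\end{theorem}

The proof shows where the two terms come from. The quantities $\nabla'\nabla u'$, $\partial_tu^z$, $\nabla^2u^z$ and $\partial_zp$ cost only $N(\Sigma)$, and for large $N(\Sigma)$ this loss is attained by $\partial_z^2u^z$ alone. The loss $Q(\Sigma)$ is attained by $\nabla'p$. Even in one band, $\partial_tu'$ and $\partial_z^2u'$ cannot be estimated separately (Remark \ref{SEPARATE}).

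Within a band, much more than \eqref{MRE} is true: the estimate holds height by height. This identifies all the norms in $z$ that can be used. By a \emph{function norm} we mean a homogeneous, subadditive and monotone map $\|\cdot\|_X$ from the non-negative measurable functions on $(0,1)$ to $[0,\infty]$ such that $g_n\uparrow g$ a.e.\ implies $\|g_n\|_X\uparrow\|g\|_X$.

\begin{theorem}[Maximal regularity height by height]\label{th2}\ \\
Let $u,p,f$ satisfy \eqref{STOKES}, let $f$ have spectrum in the band \eqref{BAND} with $R\in(0,\infty)$, and put $\kappa=1+1/R$. Then for all $t_0>0$ and almost all $z$,
\begin{equation}\label{HEIGHT}
\langle|D(u,p)|\rangle_{t_0}(z)\lesssim\langle|f|\rangle_{t_0}(z)+\int_0^1\kappa e^{-c\kappa|z-\zeta|}\langle|f|\rangle_{t_0}(\zeta)\,d\zeta,
\end{equation}
with $c=c(d)>0$. For a function norm $\|\cdot\|_X$ the following are equivalent:
\begin{enumerate}
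\item[i)] $\big\|\langle|D(u,p)|\rangle_{t_0}\big\|_X\le C\big\|\langle|f|\rangle_{t_0}\big\|_X$ for all such $f$, with $C$ independent of $R$, $L$ and $t_0$;
\item[ii)] the averages $\mathcal A_\ell g(z)=\frac1\ell\int_{(z-\ell,z+\ell)\cap(0,1)}g$ are bounded on $X$, uniformly in $\ell>0$.
\end{enumerate}
\end{theorem}

For weighted $L^q$ spaces, $1\le q<\infty$, condition ii) is Muckenhoupt's condition $A_q$. It fails for $L^1(\frac{dz}{z(1-z)})$ and holds for the sum of this space with $L^\infty$.

In applications one wants to deduce from a bound on $\partial_z^2u^z$ that $u^z$ vanishes quadratically at the plates. This conclusion largely survives the failure of \eqref{MRE}.

\begin{theorem}[Estimate at the plate without bandedness]\label{th3}\ \\
Let $u,p,f$ satisfy \eqref{STOKES}, with no restriction on the spectrum. For $q\in\{1,2\}$, $t_0>0$ and $0<z<1$,
\begin{equation}\label{WALL}
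\langle|u^z|^q\rangle_{t_0}(z)\lesssim z^{2q}\int_0^1\langle|f|^q\rangle_{t_0}(\zeta)\,\frac{d\zeta}{z+\zeta}.
\end{equation}
Consequently, if $f=f_0+f_1$, then
\begin{equation}\label{WALL2}
\langle|u^z|\rangle_{t_0}(z)\lesssim z^2\left(\Big(\ln\frac2z\Big)^{1/2}\|f_0\|_{L^\infty}+\left\langle\int_0^1|f_1|\frac{d\zeta}{\zeta}\right\rangle_{t_0}\right).
\end{equation}
The factor $(\ln\frac2z)^{1/2}$ is of optimal order as $z\to0$.
\end{theorem}

Away from the endpoints, the theory of \eqref{STOKES} is classical. We refer to Solonnikov \cite{Sol}, Ukai \cite{Ukai} and Desch, Hieber and Pr\"uss \cite{DHP} for the half space, to Abe and Shibata \cite{AS} and Abels and Wiegner \cite{AW} for explicit resolvent formulas in a layer, and to Fr\"ohlich \cite{Fro} for Muckenhoupt weights. Heidrich \cite{Hei} recently treated power weights outside the Muckenhoupt class in the half space, for exponents strictly between $1$ and $\infty$. Maximal regularity with $L^1$ in time is available in Besov spaces, see Danchin and Mucha \cite{DM} and Breit and Gaudin \cite{BrG}. Binz and Gaudin \cite{BiG} constructed the Stokes semigroup on $L^1$ modulo gradients in bounded domains. In an infinite layer, von Below and Bolkart \cite{vBB} showed that the Stokes operator generates an analytic semigroup on solenoidal $L^1$ fields if and only if $d=2$; a similar distinction appears in Theorem \ref{th1} b). To our knowledge, \cite{CNO} and its companion \cite{CNO1} contain the only earlier results in the norm \eqref{NORM}.

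In \cite{CNO} the smallness of $R$ is used to absorb the errors made in localizing to the half space. We work directly in the strip and begin with the pressure. The no-slip condition becomes a pair of orthogonality relations, as in the influence matrix method from the numerics of channel flow \cite{KS,QV}. The resulting $2\times2$ matrix can be inverted uniformly in all parameters, because its eigenvalues are series whose terms lie in a convex cone. This gives pointwise kernel bounds for the pressure. The velocity then solves a heat equation.

The norm \eqref{NORM} was designed for Rayleigh--B\'enard convection, which is governed by
\begin{equation}\label{RB}
\partial_tT+u\cdot\nabla T=\Delta T,\qquad\tfrac1{\Pra}(\partial_tu+u\cdot\nabla u)-\Delta u+\nabla p=\Ra\,Te_z,\qquad\nabla\cdot u=0,
\end{equation}
with $u=0$ and $T=1-z$ for $z\in\{0,1\}$. For the Nusselt number $\Nus=\langle\int_0^1(Tu^z-\partial_zT)\,dz\rangle$ it is shown in \cite{CNO1} that
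\[
\Nus\lesssim(\Ra\ln\Ra)^{1/3}+(\Pra^{-1}\Ra\ln\Ra)^{1/2}.
\]
Inserting Theorem \ref{th3} into the argument of \cite{CNO1} halves the power of the first logarithm and removes the second.

\begin{corollary}[Bound on the Nusselt number]\label{cor}\ \\
Let $\Ra\ge2$ and $\Pra>0$. Every Leray solution of \eqref{RB} with initial temperature in $[0,1]$ satisfies
\[
\Nus\lesssim\Ra^{1/3}(\ln\Ra)^{1/6}+(\Ra/\Pra)^{1/2}.
\]
\end{corollary}

Thus $\Nus\lesssim(\Ra/\Pra)^{1/2}$ for $\Pra\le(\Ra/\ln\Ra)^{1/3}$. At fixed large $\Pra$ and $\Ra\to\infty$, this improves the bound $\Nus\lesssim\Ra^{1/2}$ of Doering and Constantin \cite{DC} by the factor $\Pra^{-1/2}$, whereas the bound of \cite{CNO1} improves it only for $\Pra\gg\ln\Ra$. We do not remove the remaining logarithm, and we do not recover the finer bounds of \cite{OS,CM} for $\Pra=\infty$.

\section{Maximal regularity in the strip}

\subsection{From the Stokes equation to a scalar problem}

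The force is always integrable on bounded time intervals. A solution of \eqref{STOKES} is a solenoidal field $u\in L^1_{\rm loc}([0,\infty);W_0^{1,1})$ with $\iint u\cdot(-\partial_t-\Delta)\varphi=\iint f\cdot\varphi$ for all smooth periodic solenoidal $\varphi$ that vanish on the plates and for large $t$. We then set $\nabla p=f-(\partial_t-\Delta)u$. Solutions are unique. Indeed, each horizontal mode of $u(t)$ lies in $L^2$, and testing with the Stokes eigenfunctions of that wave number determines all its coefficients. Existence is part of Proposition \ref{pr1}.

It is enough to estimate $\nabla'\nabla u$ and $\nabla p$, because
\begin{equation}\label{REDUCE}
\begin{gathered}
\partial_z^2u^z=-\nabla'\cdot\partial_zu',\qquad\partial_tu^z=f^z-\partial_zp+\Delta u^z,\\
(\partial_t-\partial_z^2)u'=f'-\nabla'p+\Delta'u'.
\end{gathered}
\end{equation}

Call $f$ a \emph{test force} if it is smooth, has finite spectrum, and is compactly supported in $\{0<z<1,\ t>0\}$. The solution is then smooth and decays exponentially in time. Let a hat denote the Fourier coefficient at $k'$, followed by the Laplace transform in $t$ at $\lambda\ge0$. Put
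\[
\mu=|k'|^2,\qquad\nu=\lambda+\mu,\qquad\phi=(\nu-\partial_z^2)\hat u^z=\hat f^z-\partial_z\hat p.
\]
Multiplying the horizontal equation by $ik'$ and using incompressibility gives
\begin{equation}\label{PHIP}
\mu\hat p=-\partial_z\phi-ik'\cdot\hat f',\qquad\text{hence}\qquad(\mu-\partial_z^2)\phi=F:=\mu\hat f^z+ik'\cdot\partial_z\hat f'.
\end{equation}
Let $G_\mu$ be the Dirichlet Green function of $\mu-\partial_z^2$, and also the corresponding operator. Let $\eta^\mu_\alpha$, $\alpha\in\{0,1\}$, be the null solution equal to $1$ at $z=\alpha$ and to $0$ at the other plate. Explicitly,
\begin{equation}\label{GREEN}
\eta_0^\mu(z)=\eta_1^\mu(1-z)=\frac{\sinh(\sqrt\mu(1-z))}{\sinh\sqrt\mu},\qquad G_\mu(z,\zeta)=G_\mu(\zeta,z)=\frac{\sinh(\sqrt\mu z)}{\sqrt\mu}\,\eta_0^\mu(\zeta)
\end{equation}
for $z\le\zeta$. Since $\hat u^z=\partial_z\hat u^z=0$ on both plates, two integrations by parts yield
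\[
\int_0^1\phi\,\eta_\beta^\nu\,dz=0\qquad\text{for }\beta\in\{0,1\}.
\]
These relations determine the null solution $\phi-G_\mu F$. Define
\begin{equation}\label{DEFB}
M_{\alpha\beta}=\int_0^1\eta_\alpha^\mu\eta_\beta^\nu\,dz,\qquad b_\alpha=\sum_\beta(M^{-1})_{\alpha\beta}\,G_\mu\eta_\beta^\nu .
\end{equation}
The matrix $M$ is symmetric, and it is invertible by Lemma \ref{lemma1} below. We obtain $\phi=G_\mu F-\sum_\alpha\eta_\alpha^\mu\int_0^1b_\alpha F$, that is,
\begin{equation}\label{PHI}
\phi=\int_0^1\big(\mu\cS\hat f^z-\partial_\zeta\cS\,ik'\cdot\hat f'\big)d\zeta,\qquad\cS(z,\zeta)=G_\mu(z,\zeta)-\sum_\alpha\eta_\alpha^\mu(z)b_\alpha(\zeta).
\end{equation}
When we differentiate \eqref{PHI} in $z$, the jump of $\partial_\zeta G_\mu$ contributes $-ik'\cdot\hat f'(z)$. This cancels the local term in the first identity of \eqref{PHIP}. Therefore
\begin{equation}\label{PRESSURE}
\begin{aligned}
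\partial_z\hat p&=\hat f^z-\int_0^1\big(\mu\cS\hat f^z-\partial_\zeta\cS\,ik'\cdot\hat f'\big)d\zeta,\\
ik'\hat p&=-\int_0^1\big(ik'\,\partial_z\cS\hat f^z+\partial_z\partial_\zeta\cS\,\widehat{\cQ f'}\big)d\zeta .
\end{aligned}
\end{equation}
Here and below, derivatives of kernels are taken pointwise for $z\ne\zeta$. Formula \eqref{PRESSURE} also holds at $k'=0$, where $\hat u^z=0$.

\subsection{Maximal regularity in a dyadic shell}

Fix a smooth radial $\chi$ that equals $1$ for $|k'|\le1$ and $0$ for $|k'|\ge2$. Let $P_0$ have symbol $\chi_0=\chi$, and for $j\ge1$ let $P_j$ have symbol $\chi_j(k')=\chi(2^{-j}k')-\chi(2^{1-j}k')$. Put $\tilde P_j=P_{j-1}+P_j+P_{j+1}$ with $P_{-1}=0$, so that $\tilde P_jP_j=P_j$. For fixed $t_0$ we abbreviate
\[
[g]_q(z)=\big(\langle|g|^q\rangle_{t_0}(z)\big)^{1/q},\qquad E_\kappa h(z)=\int_0^1\kappa e^{-c\kappa|z-\zeta|}h(\zeta)\,d\zeta .
\]
The constant $c>0$ may decrease from line to line. With this convention $E_\kappa E_\kappa h\lesssim E_\kappa h$ for $h\ge0$.

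\begin{proposition}[Maximal regularity in a shell]\label{pr1}\ \\
Problem \eqref{STOKES} has a solution. For $j\ge0$, $\kappa=2^j$ and $q\in\{1,2\}$ it satisfies
\begin{align}
[P_j\nabla'\nabla u]_q&\lesssim E_\kappa[f]_q,\label{P1}\\
[P_j\nabla p]_1&\lesssim[f]_1+E_\kappa[f]_1+\delta_{j0}E_1[\cQ\tilde P_0f']_1,\label{P2}\\
\|P_j\nabla'\nabla u\|_{(0,1)}+\|P_j\partial_zp\|_{(0,1)}&\lesssim\|f\|_{(0,1)},\label{P3}\\
\|P_j\nabla'p\|_{(0,1)}&\lesssim\|f\|_{(0,1)}+\delta_{j0}\left\langle\int_0^1|\cQ\tilde P_0f'|\,dz\right\rangle.\label{P4}
\end{align}
\end{proposition}

\subsection{Proof of Proposition \ref{pr1}}

We use three lemmas, whose proofs are postponed to Section \ref{tec}, and the elementary facts in the Appendix. Write $\varrho(z)=\min\{z,1-z\}$. In the first two lemmas, $\mu$ and $\nu$ are independent complex variables in
\[
\cU_\kappa=\big\{|1+\mu-\kappa^2|\le\tfrac{\kappa^2}4\big\},\qquad\cV_\kappa=\big\{|\arg(1+\nu-\tfrac{\kappa^2}2)|\le\tfrac{3\pi}4\big\},\qquad\kappa\ge1.
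\]
The sector $\cV_\kappa$ includes its vertex. On it we have $\sigma:=|1+\nu|^{1/2}\ge\kappa/2$.

\begin{lemma}\label{lemma1}\ \\
For $\mu\in\cU_\kappa$ and $\nu\in\cV_\kappa$ the matrix $M$ is invertible, $b_\alpha$ is holomorphic in $(\mu,\nu)$, and
\begin{align}
\kappa|b_\alpha|+|\partial_\zeta b_\alpha|&\lesssim e^{-c\kappa|\zeta-\alpha|}\Big(\frac\kappa\sigma+e^{-c\sigma\varrho(\zeta)}\Big),\label{B1}\\
\kappa|\partial_\zeta b_\alpha|+|\partial_\zeta^2b_\alpha|&\lesssim\sigma e^{-c\kappa|\zeta-\alpha|}.\label{B2}
\end{align}
The values of $b_\alpha$ and $\partial_\zeta b_\alpha$ at $\zeta\in\{0,1\}$ do not depend on $\nu$.
\end{lemma}

\begin{lemma}\label{lemma2}\ \\
There is a function $B_\alpha(s,\zeta)$ of $s>0$ and $0<\zeta<1$, holomorphic in the parameter $\mu\in\cU_\kappa$, such that
\begin{equation}\label{B3}
\kappa|B_\alpha|+|\partial_\zeta B_\alpha|\lesssim e^{-c\kappa|\zeta-\alpha|}\,\Theta_\kappa(s,\zeta),\qquad\Theta_\kappa(s,\zeta):=e^{-c\kappa^2s}\left(\frac\kappa{\sqrt s}+\frac{\varrho(\zeta)}{(\varrho(\zeta)+\sqrt s)^3}\right).
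\end{equation}
For $\lambda\ge0$ and $n\in\{0,1\}$ it satisfies $\int_0^\infty e^{-\lambda s}\partial_\zeta^nB_\alpha\,ds=\partial_\zeta^nb_\alpha|_{\nu=\lambda+\mu}$.
\end{lemma}

Let $\varpi$ be the sum of the Dirac mass at $0$ and Lebesgue measure on $(0,\infty)$. We call an operator
\[
\cT g(x',z,t)=\int_{[0,t]}\int_0^1\int_{\R^{d-1}}K(y',z,\zeta,s)\,g(x'-y',\zeta,t-s)\,dy'\,d\zeta\,d\varpi(s)
\]
\emph{$\kappa$-admissible} if $|K|\le\Phi(y')W(z,\zeta,s)$, where $\int_{\R^{d-1}}\Phi\lesssim1$ and
\begin{align}
\int W\,d\varpi(s)&\lesssim\kappa e^{-c\kappa|z-\zeta|},\label{W1}\\
\int\Big(\sup_z\int_0^1W\,d\zeta\Big)d\varpi(s)&\lesssim1,\label{W2}\\
\sup_\zeta\int\Big(\sup_z|z-\zeta|\,W\Big)d\varpi(s)&\lesssim1.\label{W3}
\end{align}

\begin{lemma}\label{lemma3}\ \\
If $\cT$ is $\kappa$-admissible, then $[\cT g]_q\lesssim E_\kappa[g]_q$ and $\|\cT g\|_{(0,1)}\lesssim\|g\|_{(0,1)}$.
\end{lemma}

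\begin{proof}[Proof of Proposition \ref{pr1}]
Let $f$ first be a test force.

\step{The pressure:}
Define
\[
S(z,\zeta,0)=G_\mu(z,\zeta),\qquad S(z,\zeta,s)=-\sum_\alpha\eta_\alpha^\mu(z)B_\alpha(s,\zeta)\quad\text{for }s>0,
\]
and put $\Theta_\kappa(0,\zeta)=1$. By Lemma \ref{lemma2}, $\cS=\int e^{-\lambda s}S\,d\varpi(s)$, and likewise for the derivatives that occur in \eqref{PRESSURE}. By \eqref{B3} and Lemma \ref{lemmaG}, for $\mu\in\cU_\kappa$ and $m,n\in\{0,1\}$,
\begin{equation}\label{SBOUND}
|\partial_z^m\partial_\zeta^nS|\lesssim\kappa^{m+n-2}\,W,\qquad W:=\kappa e^{-c\kappa|z-\zeta|}\Theta_\kappa(s,\zeta).
\end{equation}
Since $\int_0^\infty\varrho(\varrho+\sqrt s)^{-3}ds=1$, we have $\int\Theta_\kappa\,d\varpi\lesssim1$ uniformly in $\zeta$. This gives \eqref{W1} and \eqref{W3}. Since $\int_0^1\varrho(\varrho+\sqrt s)^{-3}d\zeta\lesssim s^{-1/2}$, we also have
\begin{equation}\label{WINT}
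\int_0^1W\,d\zeta\lesssim\kappa s^{-1/2}e^{-c\kappa^2s}\qquad\text{for }s>0,
\end{equation}
which gives \eqref{W2}.

For $k'$ in the support of $\chi_j$ we use \eqref{SBOUND} with $\kappa=(1+|k'|^2)^{1/2}\sim2^j$. After decreasing $c$, we may replace $\kappa$ by $2^j$ on the right-hand side. In \eqref{PRESSURE}, the kernel $\partial_z^m\partial_\zeta^n\cS$ is multiplied by a polynomial in $k'$ of degree $2-m-n$. For $j\ge1$, the derivatives of order $r$ of the symbol of $\cQ$ are $O(2^{-jr})$ on the support of $\chi_j$. Lemma \ref{lemmaM} a), b) and the uniqueness of the Laplace transform therefore give
\begin{equation}\label{REPP}
P_j\nabla p=P_jf^ze_z+\cT_jf+\delta_{j0}\,\big(\mathcal R\cQ\tilde P_0f',0\big),
\end{equation}
where $\cT_j$ is $2^j$-admissible and $\mathcal R$ is $1$-admissible. For $\mathcal R$ the function $W$ is bounded by $\Theta_1(s,\zeta)$, which does not depend on $z$. Hence
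\[
\Big\langle\sup_z|\mathcal Rg|\Big\rangle_{t_0}\lesssim\Big\langle\int_0^1|g|\,dz\Big\rangle_{t_0}.
\]
Horizontal convolution with an integrable kernel is bounded in all the norms we use. So Lemma \ref{lemma3} now yields \eqref{P2}, \eqref{P4} and the bound on $\partial_zp$ in \eqref{P3}.

\step{The velocity:}
Let $\mathcal Hg$ solve the heat equation with right-hand side $g$ and zero initial and boundary values. Then $u=\mathcal H(f-\nabla p)$, so that
\begin{equation}\label{REPU}
P_j\nabla\nabla'u=\big(2^j\tilde P_j\nabla\mathcal H\big)\big(2^{-j}\nabla'\tilde P_j\big)P_j(f-\nabla p).
\end{equation}
The first factor is $2^j$-admissible by Lemma \ref{lemmaH}. We insert \eqref{REPP}, and in the last term we commute $\nabla'$ with $\mathcal R$. By Lemma \ref{lemmaM} c), the operators $2^{-j}\nabla'\tilde P_j$ and $\nabla'\cQ\tilde P_0$ are convolutions with kernels of $L^1$ norm $\lesssim1$. Thus each term is a composition of such convolutions with one or two $2^j$-admissible operators. Lemma \ref{lemma3} gives \eqref{P1} and completes \eqref{P3}.

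\step{General forces:}
Consider $L^1$ norms over the strip and $0<t<t_0$. By \eqref{P1} and \eqref{BERN}, $\|P_j\nabla u\|_{L^1}\lesssim2^{-j}\|f\|_{L^1}$ for $j\ge1$. Estimate \eqref{P1} also controls the finitely many non-zero modes of $P_0\nabla u$, and the zero mode of $u'$ solves a one-dimensional heat equation. So $f\mapsto u$ extends by density to a continuous map from $L^1$ to $L^1(0,t_0;W_0^{1,1})$, and the limit is the solution. The identities \eqref{REPP} and \eqref{REPU} pass to the limit, and the estimates follow from them as before.
\end{proof}

\subsection{Proof of Theorem \ref{th1}}\label{ProofTh1}

\step{Argument for $C(\Sigma)\lesssim N(\Sigma)+Q(\Sigma)$:}
We may assume $N(\Sigma)<\infty$. At most $3N(\Sigma)$ of the $\chi_j$ are non-zero on $\Sigma$. We sum \eqref{P3} and \eqref{P4} over these $j$, and use \eqref{REDUCE} together with
\[
\left\langle\int_0^1|\cQ\tilde P_0f'|\,dz\right\rangle\lesssim Q(\Sigma)\left\langle\int_0^1|f|\,dz\right\rangle\le Q(\Sigma)\|f\|_{(0,1)}.
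\]

\step{Argument for $C(\Sigma)\ge Q(\Sigma)$:}
Let $f=(g(x'),0)$, where $g$ is a trigonometric polynomial with spectrum in $\Sigma$. The solution is $u=(\mathcal H(g-\cQ g),0)$, $\nabla p=(\cQ g,0)$. We have $\|f\|_{(0,1)}\le\langle|g|\rangle$ and $\|\nabla p\|_{(0,1)}\ge\langle\int_0^1|\nabla p|\,dz\rangle=\langle|\cQ g|\rangle$.

\step{Argument for $C(\Sigma)\gtrsim N(\Sigma)$:}
Since $f$ is a linear combination of the entries of $D(u,p)$, we have $C(\Sigma)\gtrsim1$. So we may assume that $N(\Sigma)$ is large. The idea is to force different shells at different heights with one short pulse. Their responses then reach the plate at different times and cannot cancel.

Let $\varepsilon>0$ be a small universal constant, fixed below. Choose $k'_1,\dots,k'_n\in\Sigma$ whose lengths $a_l=|k_l'|$ satisfy $a_1\ge1/\varepsilon$ and $a_{l+1}\ge a_l/\varepsilon$. This is possible with $n\gtrsim N(\Sigma)$, and with arbitrary $n$ if $N(\Sigma)=\infty$. Fix a non-zero $h\in C_c^\infty((1,2))$ with $0\le h\le1$. The functions $h_l(z)=h(a_lz)$ have disjoint supports. Let $\vartheta\ge0$ be smooth, zero for $t\le0$ and $1$-periodic for $t\ge0$. We require that its restriction to $[0,1]$ has integral $1$ and compact support in $(0,\frac12\varepsilon^{-1}a_n^{-2})$. Then
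\[
f=\vartheta(t)\sum_{l=1}^nh_l(z)\cos(k_l'\cdot x')\,e_z\qquad\text{satisfies}\qquad\|f\|_{(0,1)}\le\Big\langle\sup_z|f|\Big\rangle\le1.
\]
At $z=0$ we have $\partial_z^2u^z=\partial_zp-f^z$ and $\cS=-b_0$. Hence \eqref{PRESSURE} gives
\[
\partial_z^2u^z|_{z=0}=\sum_l(\gamma_l*\vartheta)(t)\cos(k_l'\cdot x'),\qquad\gamma_l(s)=a_l^2\int_0^1B_0(s,\zeta)\big|_{\mu=a_l^2}\,h_l(\zeta)\,d\zeta .
\]
By \eqref{SBOUND} and \eqref{WINT},
\begin{equation}\label{GAMMA1}
|\gamma_l(s)|\lesssim a_ls^{-1/2}e^{-ca_l^2s}.
\end{equation}
To compute $\int\gamma_l$, let $\nu=\mu=a^2$ with $a$ large. Then $\eta_0^\mu=e^{-az}+O(e^{-a})$ and $M=\frac1{2a}\mathrm{Id}+O(e^{-a})$. The maximum principle gives $G_\mu\eta_0^\mu=\frac\zeta{2a}e^{-a\zeta}+O(e^{-a})$ and $|G_\mu\eta_\beta^\mu|\le a^{-2}$. Thus $b_0=\zeta e^{-a\zeta}+O(ae^{-a})$, and for small $\varepsilon$
\begin{equation}\label{GAMMA2}
\int_0^\infty\gamma_l\,ds=a_l^2\int_0^1b_0\big|_{\nu=\mu=a_l^2}\,h_l\,d\zeta\ge c_0:=\frac12\int_1^2ye^{-y}h(y)\,dy>0.
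\end{equation}

The intervals $I_l=[\varepsilon a_l^{-2},\varepsilon^{-1}a_l^{-2})$ are disjoint subsets of $(0,1)$. Let $J_l=[\varepsilon a_l^{-2},\frac12\varepsilon^{-1}a_l^{-2}]$. By \eqref{GAMMA1} we can fix $\varepsilon$ so small that $\int_{(0,\infty)\setminus J_l}|\gamma_l|\le c_0/2$. For an integer $m\ge0$, the number $\int_{m+I_l}\vartheta(t-s)\,dt$ lies in $[0,1]$, and it equals $1$ for $s\in J_l$. Therefore $\int_{m+I_l}\gamma_l*\vartheta\,dt\ge c_0/2$. The horizontal average of $|\partial_z^2u^z|$ dominates each of its Fourier coefficients. We use the coefficient at $k_l'$ for $t\in m+I_l$ and find
\begin{equation}\label{TRACE}
\big\langle|\partial_z^2u^z|\big\rangle(0)\ge\frac{c_0}4\,n.
\end{equation}

It remains to compare this with the norm of $g=\partial_z^2u^z$. The force is smooth and time-periodic, and it vanishes near $t=0$. By the exponential decay of the Stokes semigroup, every time derivative of $u$ is bounded in $L^2$. By elliptic regularity, $|\partial_zg|\le C_f<\infty$ for all times. For $g=g_0+g_1$ and $0<\ell<1$, averaging over $(\ell^2,\ell)$ with respect to $dz/z$ gives
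\[
\langle|g|\rangle_{t_0}(0)\le C_f\ell+\sup_z\langle|g_0|\rangle_{t_0}+\frac1{\ln(1/\ell)}\left\langle\int_0^1|g_1|\frac{dz}z\right\rangle_{t_0}.
\]
Let $t_0\to\infty$ and then $\ell\to0$. With \eqref{TRACE} we get $\|\partial_z^2u^z\|_{(0,1)}\ge c_0n/4$. This proves \eqref{SHARP}.

\step{Argument for a), b) and c):}
In case a), $N(\Sigma)\le3$, and $Q(\Sigma)\lesssim1$ by Lemma \ref{lemmaM} d). In case c), $N(\Sigma)=\infty$, since each shell contains finitely many wave numbers. In case b), each interval $[r,2r)$ with $r\ge a$ contains a multiple of $2\pi/L$, so $N(\Sigma)\sim1+\ln\frac{1+b}{1+a}$. If $d=2$, then $\cQ$ is the identity on non-zero modes, and we are done. If $d\ge3$, then $Q(\Sigma)\lesssim\ln\frac ba$ by Lemma \ref{lemmaM} d). It remains to prove the reverse inequality for large $b/a$.

We use functions of $y=(x_1,x_2)$. Let $V_s$ be the function on $\R^2$ with Fourier transform $\chi(\cdot/s)$, and let $g$ be the $L$-periodization of $V_{b/2}-V_a$. Then $g$ has spectrum in $\Sigma$ and $\int_{[0,L)^2}|g|\lesssim1$. The second component of $\cQ(ge_1)$ is $v=\partial_1\partial_2(\Delta')^{-1}g$. Choose $\Psi\in C_c^\infty(\{|y|<2\})$ with $\Psi=y_1y_2$ for $|y|\le1$. For $r\le L/4$,
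\[
\int v(y)\,(\Delta\Psi)(y/r)\,dy=\int g(y)\,(\partial_1\partial_2\Psi)(y/r)\,dy=1+O\Big(\frac1{br}\Big)+O(a^2r^2).
\]
Here we used that $V_{b/2}$ has integral $1$ and mass $O(1/(br))$ outside $\{|y|\le r\}$, and that the periodization of $V_a$ is $O(a^2)$ because $aL\ge2\pi$. The function $\Delta\Psi$ is supported in $\{1\le|y|\le2\}$. Hence $\int_{r<|y|<2r}|v|\gtrsim1$ whenever $A/b\le r\le1/(Aa)$, with $A$ a large universal constant. Summing over dyadic $r$ gives $Q(\Sigma)\gtrsim\ln\frac ba$. \qed

\begin{remark}\label{VARIANTS}
In \cite{CNO1} the supremum in $z$ is taken outside the average. Theorem \ref{th1} remains true, with the same proof, if the first term in \eqref{NORM} is replaced by $\limsup_{t_0\to\infty}\sup_z\langle|f_0|\rangle_{t_0}$. One only has to use \eqref{W1} in place of \eqref{W2} in Lemma \ref{lemma3}. It also remains true if the spectra of $f_0$ and $f_1$ are unrestricted. The upper bounds hold with $\langle\cdot\rangle_{t_0}$ in place of $\langle\cdot\rangle$, uniformly in $t_0$.
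\end{remark}

\begin{remark}\label{SEPARATE}
The term $\partial_z^2u'$ cannot be added to $D(u,p)$, even for $\Sigma=\{\pm k'\}$ with $k'\ne0$. Let $\Gamma$ be the one-dimensional heat kernel, extended by zero to $t\le0$, and put $\Xi(z,t)=\int_{-\infty}^z\Gamma(y,t)\,dy$. Move the singularity of $\Xi$ to $(\frac12,\frac12)$, mollify at scale $\varepsilon$, and multiply by a fixed cut-off in $C_c^\infty((0,1)^2)$ that equals $1$ near this point. Let $\psi$ be the $1$-periodic extension in $t$ of the result, and set
\[
u'=\tfrac{k'}{|k'|}\,\partial_z\psi\cos(k'\cdot x'),\qquad u^z=|k'|\psi\sin(k'\cdot x'),\qquad p=0,\qquad f=(\partial_t-\Delta)u.
\]
The functions $\Xi$, $\partial_z\Xi$, $\partial_z^2\Xi$ are locally integrable, and $(\partial_t-\partial_z^2)\Xi$ and $(\partial_t-\partial_z^2)\partial_z\Xi$ are locally finite measures. So $\|f\|_{(0,1)}$ stays bounded as $\varepsilon\to0$. But $\partial_z^3\Xi=\partial_z^2\Gamma$ is not integrable near the singularity, so $\|\partial_z^2u'\|_{(0,1)}\to\infty$.
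\end{remark}

\subsection{Proof of Theorem \ref{th2}}

On the band \eqref{BAND} we have $1+|k'|\sim\kappa$. So only boundedly many $P_j$ contribute, and they have $2^j\sim\kappa$. Moreover $[\cQ\tilde P_0f']_1\lesssim[f]_1$ by Lemma \ref{lemmaM}. Thus \eqref{HEIGHT} follows from \eqref{P1}, \eqref{P2} and \eqref{REDUCE}. Since
\[
E_\kappa g\lesssim\sum_{n\ge0}2^ne^{-c2^{n-1}}\mathcal A_{2^n/\kappa}\,g\qquad\text{for }g\ge0,
\]
condition ii) implies i).

Conversely, assume i). Given $a>0$ and a bounded $g\ge0$, take $L=2\pi/a$, $R=1/a$ and $f=g(z)\cos(ax_1)e_1$. By \eqref{PRESSURE}, \eqref{SBOUND} and \eqref{WINT},
\[
\partial_1p=\cos(ax_1)\left(-\int_0^1\partial_z\partial_\zeta G_{a^2}(z,\zeta)\,g(\zeta)\,d\zeta+O\big((1+a)\sqrt t\,\|g\|_{L^\infty}\big)\right).
\]
The kernel is symmetric, and for $z<\zeta$ formula \eqref{GREEN} gives
\[
-\partial_z\partial_\zeta G_{a^2}=\frac{a\cosh(az)\cosh(a(1-\zeta))}{\sinh a}\ge\frac a2e^{-a|z-\zeta|}.
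\]
Letting $t_0\to0$ in i) and using Fatou's lemma in $X$, we obtain $\|\mathcal A_{1/a}g\|_X\le2eC\|g\|_X$. Monotone convergence extends this to unbounded $g$. \qed

\subsection{Proof of Theorem \ref{th3}}

\step{Argument for \eqref{WALL} and \eqref{WALL2}:}
Fix $z$ and write $\kappa=2^j$. We claim that
\begin{equation}\label{OMEGA}
[P_ju^z]_q(z)\lesssim z^2\int_0^1\omega_j(\zeta)[f]_q(\zeta)\,d\zeta,\qquad\omega_j(\zeta)=\begin{cases}\kappa e^{-c\kappa\zeta}&\text{if }\kappa z\le1,\\(\kappa z)^{-2}\kappa e^{-c\kappa|z-\zeta|}&\text{if }\kappa z>1.\end{cases}
\end{equation}
If $\kappa z\le1$, we use the no-slip condition to write $P_ju^z(z)=-\int_0^z(z-y)\,P_j\nabla'\cdot\partial_zu'(y)\,dy$. We then apply \eqref{P1}, noting that $e^{-c\kappa|y-\zeta|}\lesssim e^{-c\kappa\zeta}$ for $y\le z$. If $\kappa z>1$, then $j\ge1$, so $[P_ju^z]_q\lesssim\kappa^{-2}[P_j\nabla'\nabla'u^z]_q$ by \eqref{BERN}, and again \eqref{P1} applies.

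We have $\int_0^1\omega_j\lesssim1$ and
\[
\sum_j\omega_j(\zeta)\lesssim\min\Big\{\frac1z,\frac1\zeta\Big\}+\frac1ze^{-c|z-\zeta|/z}\lesssim\frac1{z+\zeta}.
\]
Also $[u^z]_q^q\lesssim\sum_j[P_ju^z]_q^q$, by the triangle inequality if $q=1$ and by Parseval's identity if $q=2$. Jensen's inequality in \eqref{OMEGA} now gives \eqref{WALL}. For \eqref{WALL2}, apply \eqref{WALL} to $f_0$ with $q=2$ and to $f_1$ with $q=1$.

\step{Argument for optimality:}
Take $L=2\pi$ and $a_l=4^l$, and let $h_l$ be as in Section \ref{ProofTh1}. For a large universal $l_0$ put
\[
f=\sum_{l\ge l_0}h_l(z)\cos(a_lx_1)\,e_z,\qquad\text{so that }|f|\le1.
\]
As $t\to\infty$, $u$ converges in $H^1$ to the stationary solution. Its vertical component has the form $\sum_lw_l(z)\cos(a_lx_1)$, and $\phi_l=(a_l^2-\partial_z^2)w_l$ is given by \eqref{PHI} with $\lambda=0$. By \eqref{GAMMA2}, $\partial_z^2w_l(0)=-\phi_l(0)\ge c_0$. By \eqref{SBOUND}, $|\phi_l|\lesssim1$ and $|\partial_z\phi_l|\lesssim a_l$. From $w_l=G_{a_l^2}\phi_l$ we get $|\partial_zw_l|\lesssim1/a_l$, and hence $|\partial_z^3w_l|\lesssim a_l$. Therefore $w_l(z)\ge c_0z^2/4$ whenever $a_lz\le c$. The $L^1$ and $L^2$ norms of a lacunary series are comparable \cite[Chapter V, Theorem 8.20]{Zyg}. So for small $z$,
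\[
\langle|u^z|\rangle(z)\gtrsim\Big(\sum_lw_l(z)^2\Big)^{1/2}\gtrsim z^2\Big(\ln\frac2z\Big)^{1/2}.
\]
This completes the proof. \qed

\subsection{Proof of Corollary \ref{cor}}

We follow \cite[Section 1.3]{CNO1}. The following facts on Leray solutions are recalled there: $0\le T\le1$, $\Nus$ is finite, and for $0<\delta\le1$,
\begin{equation}\label{BALANCE}
\left\langle\int_0^1|\nabla u|^2dz\right\rangle\le\Ra\,(\Nus-1),\qquad\Nus\le\frac1\delta\left\langle\int_0^\delta|u^z|\,dz\right\rangle+\frac1\delta .
\end{equation}
Rescale time by $\Pra$, which does not change long-time averages. Subtract from $u$ the free Stokes evolution of its initial value, which decays exponentially in $L^2$. What remains solves \eqref{STOKES} with $f=f_0+f_1$, where $f_0=\Ra\,Te_z$ and $f_1=-\Pra^{-1}u\cdot\nabla u$. By the Cauchy--Schwarz and Hardy inequalities and \eqref{BALANCE},
\[
\left\langle\int_0^1|f_1|\frac{dz}z\right\rangle\le\frac2\Pra\left\langle\int_0^1|\nabla u|^2dz\right\rangle\le\frac{2\,\Ra\,\Nus}\Pra .
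\]
Thus \eqref{WALL2} and \eqref{BALANCE} give
\[
\Nus\le C\delta^2\,\Ra\left(\Big(\ln\frac2\delta\Big)^{1/2}+\frac\Nus\Pra\right)+\frac1\delta,\qquad C=C(d).
\]
We may assume $\Nus\ge2$. The choice $\delta=2/\Nus$ yields $\Nus^3\lesssim\Ra\,(\ln\Nus)^{1/2}+\Ra\,\Nus/\Pra$. If the second term is the larger one, then $\Nus\lesssim(\Ra/\Pra)^{1/2}$. Otherwise $\Nus^2\lesssim\Ra$, so $\ln\Nus\lesssim\ln\Ra$ and $\Nus\lesssim\Ra^{1/3}(\ln\Ra)^{1/6}$. \qed

\section{Proof of the technical lemmas}\label{tec}

\subsection{Proof of Lemma \ref{lemma1}}

Lemma \ref{lemmaG} applies to $\mu$ with $\omega\sim\kappa$, and to $\nu$ with $\omega=\sigma$.

\step{Inversion of $M$:}
Integration by parts gives
\[
\int_0^1\eta_\alpha^\mu(z)\sin(n\pi z)\,dz=\frac{(-1)^{\alpha(n+1)}n\pi}{n^2\pi^2+\mu}.
\]
By reflection, $M_{00}=M_{11}$ and $M_{01}=M_{10}$. By Parseval's identity, the eigenvalues of $M$ are
\[
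M_{00}\pm M_{01}=4\sum_n\frac{n^2\pi^2}{(n^2\pi^2+\mu)(n^2\pi^2+\nu)},
\]
where $n\ge1$ is odd for the upper sign and even for the lower sign. We have $|\arg(n^2\pi^2+\mu)|\le\arcsin\frac14$. The arguments of $n^2\pi^2+\nu$ lie all in $[0,\frac{3\pi}4]$ or all in $[-\frac{3\pi}4,0]$. So the terms of the series lie in one cone of opening $\frac{3\pi}4+2\arcsin\frac14<\pi$, and the modulus of the sum is comparable to the sum of the moduli. The terms with $n\ge\sigma$ have modulus $\gtrsim n^{-2}$. Hence $|M_{00}\pm M_{01}|\gtrsim\sigma^{-1}$ and $|\det M|\gtrsim\sigma^{-2}$.

By \eqref{G1} and $\sigma\ge\kappa/2$, we have $|M_{\alpha\beta}|\lesssim\sigma^{-1}e^{-c\kappa|\alpha-\beta|}$. Cramer's rule gives
\begin{equation}\label{MINV}
|(M^{-1})_{\alpha\beta}|\lesssim\sigma e^{-c\kappa|\alpha-\beta|}.
\end{equation}
Holomorphy of $b_\alpha$ is now clear from \eqref{GREEN} and \eqref{DEFB}.

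\step{Argument for \eqref{B1} and \eqref{B2}:}
Let $v_\beta=G_\mu\eta_\beta^\nu$. We use \eqref{G2} for $z<\zeta$ and \eqref{G1} for $z>\zeta$:
\begin{align*}
\kappa|v_0(\zeta)|+|\partial_\zeta v_0(\zeta)|&\lesssim\int_0^\zeta\kappa z\,e^{-c\kappa(\zeta-z)}e^{-c\sigma z}dz+\int_\zeta^1e^{-c\sigma z}dz\\
&\lesssim\frac\kappa{\sigma^2}e^{-c\kappa\zeta}+\frac1\sigma e^{-c\sigma\zeta}\lesssim\frac1\sigma e^{-c\kappa\zeta}\Big(\frac\kappa\sigma+e^{-c\sigma\varrho(\zeta)}\Big).
\end{align*}
Also $v_1(\zeta)=v_0(1-\zeta)$. Together with \eqref{MINV} and $|\alpha-\beta|+|\zeta-\beta|\ge|\zeta-\alpha|$, this proves \eqref{B1}. Estimate \eqref{B2} follows from \eqref{B1}, \eqref{MINV}, \eqref{G1} and
\[
\partial_\zeta^2b_\alpha=\mu b_\alpha-\sum_\beta(M^{-1})_{\alpha\beta}\,\eta_\beta^\nu .
\]

\step{Boundary values:}
The function $v_\beta$ vanishes on both plates, and \eqref{GREEN} gives $\partial_\zeta v_\beta(0)=M_{0\beta}$ and $\partial_\zeta v_\beta(1)=-M_{1\beta}$. Thus $b_\alpha(0)=b_\alpha(1)=0$, $\partial_\zeta b_\alpha(0)=\delta_{\alpha0}$ and $\partial_\zeta b_\alpha(1)=-\delta_{\alpha1}$. \qed

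\subsection{Proof of Lemma \ref{lemma2}}

Orient $\partial\cV_\kappa$ upwards and define
\[
B_\alpha(s,\zeta)=\frac1{2\pi i}\int_{\partial\cV_\kappa}e^{(\nu-\mu)s}\,b_\alpha(\zeta)\,d\nu .
\]
On the contour, $1+\nu=\frac{\kappa^2}2+re^{\pm3\pi i/4}$ with $r\ge0$, so that
\[
\sigma^2\sim\kappa^2+r,\qquad|e^{(\nu-\mu)s}|\le e^{-\kappa^2s/4}e^{-rs/2}.
\]
For fixed $\zeta\in(0,1)$ and $n\in\{0,1\}$, \eqref{B1} shows that $\partial_\zeta^nb_\alpha=O(|\nu|^{-1/2})$ as $\nu\to\infty$ in $\cV_\kappa$. Fubini's theorem and Cauchy's formula therefore give
\[
\int_0^\infty e^{-\lambda s}\partial_\zeta^nB_\alpha\,ds=\frac1{2\pi i}\int_{\partial\cV_\kappa}\frac{\partial_\zeta^nb_\alpha}{\lambda+\mu-\nu}\,d\nu=\partial_\zeta^nb_\alpha\big|_{\nu=\lambda+\mu}.
\]
We now write $\varrho=\varrho(\zeta)$.

\step{Argument for \eqref{B3} when $s\le\varrho^2$:}
By \eqref{B1}, the left-hand side is at most a constant times
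\[
e^{-c\kappa|\zeta-\alpha|}e^{-\kappa^2s/4}\int_0^\infty e^{-rs/2}\Big(\frac\kappa{\sqrt r}+e^{-c\varrho\sqrt r}\Big)dr\lesssim e^{-c\kappa|\zeta-\alpha|}e^{-\kappa^2s/4}\Big(\frac\kappa{\sqrt s}+\frac1{\varrho^2}\Big).
\]

\step{Argument for \eqref{B3} when $s\ge\varrho^2$:}
We have $\int_{\partial\cV_\kappa}e^{\nu s}d\nu=0$. So under the integral we may subtract from $(\kappa b_\alpha,\partial_\zeta b_\alpha)$ its value at the plate nearest to $\zeta$, which does not depend on $\nu$. By \eqref{B2}, the difference is $\lesssim\sigma\varrho\,e^{-c\kappa(|\zeta-\alpha|-\varrho)}$. Moreover $e^{c\kappa\varrho}\le e^{c\kappa\sqrt s}\lesssim e^{\kappa^2s/8}$. The left-hand side of \eqref{B3} is thus at most a constant times
\[
e^{-c\kappa|\zeta-\alpha|}e^{-\kappa^2s/8}\varrho\int_0^\infty e^{-rs/2}(\kappa+\sqrt r)\,dr\lesssim e^{-c\kappa|\zeta-\alpha|}e^{-\kappa^2s/8}\Big(\frac\kappa{\sqrt s}+\frac\varrho{s^{3/2}}\Big).
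\]
The two cases together give \eqref{B3}. \qed

\subsection{Proof of Lemma \ref{lemma3}}

Horizontal translations and time delays do not increase $[\,\cdot\,]_q$. So the first estimate follows from Minkowski's inequality and \eqref{W1}.

For the second we use a kernel version of the splitting in \cite[proof of Lemma 1]{CNO}. Note that $z(1-z)\sim\varrho(z)$. Let $g=g_0+g_1$. By \eqref{W2},
\[
\Big\langle\sup_z|\cT g_0|\Big\rangle_{t_0}\lesssim\Big\langle\sup_z|g_0|\Big\rangle_{t_0}.
\]
Write $\cT=\cT^++\cT^-$, where the kernel of $\cT^+$ is the restriction of $K$ to $\{\varrho(z)\ge\varrho(\zeta)/2\}$. Both parts commute with horizontal translations, so they preserve the spectrum. On the support of the kernel of $\cT^+$ we have $1/\varrho(z)\le2/\varrho(\zeta)$, and \eqref{W1} gives
\[
\left\langle\int_0^1|\cT^+g_1|\frac{dz}\varrho\right\rangle_{t_0}\lesssim\left\langle\int_0^1|g_1|\frac{dz}\varrho\right\rangle_{t_0}.
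\]
On the support of the kernel of $\cT^-$ we have $|z-\zeta|\ge\varrho(\zeta)/2$. Hence $W\le2|z-\zeta|W/\varrho(\zeta)$ there, and \eqref{W3} gives
\[
\Big\langle\sup_z|\cT^-g_1|\Big\rangle_{t_0}\lesssim\left\langle\int_0^1|g_1|\frac{dz}\varrho\right\rangle_{t_0}.
\]
We decompose $\cT g=(\cT g_0+\cT^-g_1)+\cT^+g_1$, let $t_0\to\infty$, and take the infimum over $g_0,g_1$. \qed

\section{Appendix}

\subsection{Preliminaries}

\begin{lemma}\label{lemmaG}\ \\
Let $\mu\in\C$ satisfy $|\arg(1+\mu)|\le\frac{3\pi}4$ and $\omega:=|1+\mu|^{1/2}\ge\frac12$. For $m,n\in\{0,1\}$ and $z\ne\zeta$,
\begin{equation}\label{G1}
|\partial_z^m\eta_\alpha^\mu(z)|\lesssim\omega^me^{-c\omega|z-\alpha|},\qquad|\partial_z^m\partial_\zeta^nG_\mu(z,\zeta)|\lesssim\omega^{m+n-1}e^{-c\omega|z-\zeta|}.
\end{equation}
For $z<\zeta$ we also have
\begin{equation}\label{G2}
|\partial_\zeta^nG_\mu(z,\zeta)|\lesssim z\,\omega^ne^{-c\omega(\zeta-z)}.
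\end{equation}
\end{lemma}

\begin{proof}
The function $\sinh(\sqrt\mu z)/\sqrt\mu$ is entire in $\mu$ and vanishes at $z=0$. At $z=1$ it vanishes only for $\mu=-l^2\pi^2$, $l=1,2,\dots$, and these points lie outside the closed set under consideration. So for bounded $\mu$ the claims follow from \eqref{GREEN} by compactness. For large $|\mu|$ we have $x:=\mathrm{Re}\sqrt\mu\sim\omega$. The claims then follow from \eqref{GREEN} and
\[
|\sinh\sqrt\mu|\gtrsim e^x,\qquad|\sinh(\sqrt\mu z)|\lesssim\min\{1,\omega z\}e^{xz},\qquad|\cosh(\sqrt\mu z)|\le e^{xz}.\qedhere
\]
\end{proof}

A horizontal Fourier multiplier whose inverse Fourier transform on $\R^{d-1}$ is integrable acts on periodic functions by convolution over $\R^{d-1}$ with that kernel. This is why our constants do not depend on $L$.

\begin{lemma}\label{lemmaM}\
\begin{enumerate}
\item[a)] Let $\kappa>0$. If a symbol $g$ is supported in $\{|k'|\le4\kappa\}$ and $|\nabla^rg|\le A\kappa^{-r}$ for $r\le d$, then its kernel is $\lesssim A\kappa^{d-1}(1+\kappa|y'|)^{-d}$.
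\item[b)] Let $\kappa^2=1+|k'|^2$. If $g$ is holomorphic and bounded by $A$ on $\cU_\kappa$, then $|\nabla_{k'}^r(g(|k'|^2))|\lesssim A\kappa^{-r}$ for $r\le d$.
\item[c)] The kernels of $P_j$, $2^{-j}\nabla'\tilde P_j$ and $\nabla'\cQ\tilde P_0$ have $L^1$ norm $\lesssim1$. For $j\ge1$,
\begin{equation}\label{BERN}
[P_jg]_q\lesssim2^{-j}[P_j\nabla'g]_q.
\end{equation}
\item[d)] If $\Sigma\subset\{a\le|k'|\le b\}$ with $0<2a\le b$, then $Q(\Sigma)\lesssim\ln\frac ba$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part a) is integration by parts in the inverse Fourier transform. Part b) follows from Cauchy's estimates and the chain rule. For $l\in\Z$ let $\dot P_l$ have symbol $\chi(2^{-l}k')-\chi(2^{1-l}k')$. By a), the product of $\dot P_l$ with a multiplier that is smooth away from $0$ and homogeneous of degree $r$ has a kernel of $L^1$ norm $\lesssim2^{lr}$. Taking $r=1$ and summing over $l\le1$ gives the bound for $\nabla'\cQ\tilde P_0$. Taking $r=-1$ and $|l-j|\le1$ gives \eqref{BERN}. Taking $r=0$ and the $O(\ln\frac ba)$ relevant values of $l$ gives d). The remaining claims in c) follow directly from a).
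\end{proof}

\subsection{Heat kernel estimates}

\begin{lemma}\label{lemmaH}\ \\
For $j\ge0$ and $\kappa=2^j$, the operator $\kappa\tilde P_j\nabla\mathcal H$ is $\kappa$-admissible.
\end{lemma}

\begin{proof}
Let $\Gamma(y,s)=(4\pi s)^{-1/2}e^{-y^2/4s}$. The Dirichlet heat kernel of $(0,1)$ is
\[
H(z,\zeta,s)=\sum_{n\in\Z}\big(\Gamma(z-\zeta+2n,s)-\Gamma(z+\zeta+2n,s)\big)=2\sum_{n\ge1}e^{-n^2\pi^2s}\sin(n\pi z)\sin(n\pi\zeta).
\]
At wave number $k'$, the kernel of $\nabla\mathcal H$ is $e^{-s(1+|k'|^2)}\,e^s\,(ik'H,\partial_zH)$. We have $1+|k'|^2\sim\kappa^2$ on the support of the symbol of $\tilde P_j$. So by Lemma \ref{lemmaM} a), b) we may take $W=0$ at $s=0$ and
\[
W=\kappa e^{-c\kappa^2s}e^s\big(\kappa|H|+|\partial_zH|\big)\qquad\text{for }s>0.
\]
For $s\ge1$ the sine series gives $W\lesssim e^{-c\kappa^2}e^{-s}$, and this bound satisfies \eqref{W1}--\eqref{W3}.

For $s\le1$ we use the first series. All its arguments $y=z\pm\zeta+2n$ satisfy $|y|\ge|z-\zeta|$, and an interval of length $1$ contains at most two of them. Hence \eqref{W1} follows by summing the identity
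\[
\int_0^\infty e^{-\omega^2s}\big(\omega\Gamma(y,s)+|\partial_y\Gamma(y,s)|\big)ds=e^{-\omega|y|}\qquad(y\ne0)
\]
with $\omega\sim\kappa$. The same series gives $W\lesssim\kappa s^{-1}e^{-c\kappa^2s}e^{-c|z-\zeta|^2/s}$. So both $\int_0^1W\,d\zeta$ and $|z-\zeta|W$ are $\lesssim\kappa s^{-1/2}e^{-c\kappa^2s}$, which proves \eqref{W2} and \eqref{W3}.
\end{proof}

\section{Notations}\label{notations}

\step{Variables:}
We write $x=(x',z)\in[0,L)^{d-1}\times(0,1)$. A prime marks horizontal components and horizontal derivatives. The function $\varrho(z)=\min\{z,1-z\}$ is the distance to the plates, which are labelled by $\alpha,\beta\in\{0,1\}$. Suprema in $z$ are essential suprema.

\step{Averages:}
\[
\langle g\rangle_{t_0}=\frac1{t_0L^{d-1}}\int_0^{t_0}\int_{[0,L)^{d-1}}g\,dx'\,dt,\qquad\langle g\rangle=\limsup_{t_0\to\infty}\langle g\rangle_{t_0}.
\]

\step{Horizontal Fourier coefficients:}
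\[
\frac1{L^{d-1}}\int_{[0,L)^{d-1}}e^{-ik'\cdot x'}g(x',z,t)\,dx',\qquad k'\in\tfrac{2\pi}L\Z^{d-1}.
\]

\step{Constants:}
$A\lesssim B$ means $A\le CB$ with $C=C(d)$, and $A\sim B$ means $A\lesssim B\lesssim A$. The letter $c$ denotes a positive constant depending at most on $d$.

\end{document}
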